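\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[a4paper,width=160mm,top=30mm,bottom=30mm]{geometry}
\usepackage[colorlinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\mM}{\mathcal M}
\newcommand{\mH}{\mathcal H}
\newcommand{\mK}{\mathcal K}
\newcommand{\mL}{\mathcal L}
\newcommand{\mB}{\mathcal B}
\newcommand{\mG}{\mathcal G}
\newcommand{\mA}{\mathcal A}
\newcommand{\mN}{\mathcal N}
\newcommand{\tas}{{2_*}}
\newcommand{\tbs}{{2^*}}
\newcommand{\ld}{\lambda}
\newcommand{\vare}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\diver}{\operatorname{div}}

\title{On scattering at the threshold for the mass-energy double critical NLS}
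\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We study the equation
\[
i\partial_tu+\Delta u\pm|u|^{\frac4d}u\pm|u|^{\frac4{d-2}}u=0
\]
in $H^1(\R^d)$, $d\ge3$. In each regime with a focusing term, Luo proved scattering strictly below a variational threshold. We treat the thresholds themselves, in every dimension and without symmetry assumptions. In the focusing-defocusing regime, all solutions with the critical mass $\mM(Q)$ scatter, as Luo conjectured. In the defocusing-focusing regime, all solutions with the critical energy $\mH^*(W)$ and positive virial scatter. In the focusing-focusing regime, a threshold solution with positive virial either scatters or converges to a ground state up to phase, and the second behaviour does occur. Together with examples above the thresholds, this determines exactly the mass-energy levels on which scattering always holds.
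\end{abstract}

\section{Introduction and main results}

We consider the long time behaviour of solutions of
\begin{equation}\label{NLS}\tag{DCNLS}
i\partial_tu+\Delta u+F(u)=0,\qquad F(u):=\mu_1|u|^{\tas-2}u+\mu_2|u|^{\tbs-2}u,
\end{equation}
with $u(0)=u_0\in H^1(\R^d)$. Here $d\ge3$, $\mu_1,\mu_2\in\{\pm1\}$, $\tas=2+\frac4d$ and $\tbs=2+\frac4{d-2}$. The mass, Hamiltonian and momentum
\[
\mM(u)=\|u\|_2^2,\qquad
\mH(u)=\frac12\|\nabla u\|_2^2-\frac{\mu_1}{\tas}\|u\|_\tas^\tas-\frac{\mu_2}{\tbs}\|u\|_\tbs^\tbs,\qquad
\mathcal P(u)=\int\operatorname{Im}(\bar u\nabla u)\,dx
\]
are conserved. A solution \emph{scatters} as $t\to\pm\infty$ if $e^{-it\Delta}u(t)$ converges in $H^1$.

The thresholds involve the positive radial solution $Q$ of $-\Delta Q+Q=Q^{\tas-1}$, the Aubin--Talenti function $W=(1+\frac{|x|^2}{d(d-2)})^{-\frac{d-2}2}$, and the quantities
\begin{gather*}
\mH^*(u):=\frac12\|\nabla u\|_2^2-\frac1{\tbs}\|u\|_\tbs^\tbs,\qquad
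\mK(u):=\|\nabla u\|_2^2-\mu_1\frac d{d+2}\|u\|_\tas^\tas-\mu_2\|u\|_\tbs^\tbs,\\
m_c:=\inf\{\mH(u):\mM(u)=c,\ \mK(u)=0\}.
\end{gather*}
A \emph{ground state} of mass $c$ is a positive minimizer for $m_c$. For $\mu_1=\mu_2=-1$ every solution scatters, by Tao, Visan and Zhang \cite{TVZ}. Following the radial result of Cheng, Miao and Zhao \cite{CMZ}, Luo obtained the following theorem in the other regimes.

\begin{theorem}[{\cite[Thm.~1.6]{Luo}}]\label{luo}
Let $d\ge3$, and let $u_0$ be radial if $d=3$ and $\mu_2=1$. The solution of \eqref{NLS} is global and scatters in both time directions in each of these cases:
\begin{itemize}
\item[(i)] $(\mu_1,\mu_2)=(1,-1)$ and $\mM(u_0)<\mM(Q)$;
\item[(ii)] $(\mu_1,\mu_2)=(-1,1)$, $\mH(u_0)<\mH^*(W)$ and $\mK(u_0)>0$;
\item[(iii)] $(\mu_1,\mu_2)=(1,1)$, $\mM(u_0)<\mM(Q)$, $\mH(u_0)<m_{\mM(u_0)}$ and $\mK(u_0)>0$.
\end{itemize}
\end{theorem}

Luo remarked that radiality can be dropped once the three-dimensional focusing energy-critical NLS is known to scatter below $W$ for general data. Su and Zhao \cite{SZ3} have recently proved this. What remains is the case of equality in the threshold conditions.

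For (i), Luo conjectured that scattering persists at $\mM(u_0)=\mM(Q)$. The analogue for the planar cubic-quintic NLS, whose defocusing term is energy-subcritical, was proved by Carles and Sparber \cite{CS} for finite variance, by Murphy \cite{Murphy} for radial data, and by Yang, Zhang and Liu \cite{YZL} in general. For (ii), Ardila, Ma, Murphy and Zheng \cite{AMMZ} proved scattering at $\mH(u_0)=\mH^*(W)$ when $d=4$, and stated that they expect it for $d\ge5$; see \cite{AMZ} for a related radial problem in $d=3$. For (iii) we know of no result on the threshold. Such results for other combined nonlinearities, for example \cite{AM,HKW}, rely on the linearized operator at the ground state.

\subsubsection*{Main results}

\begin{theorem}\label{main}
Let $d\ge3$, $u_0\in H^1(\R^d)$, and let $u$ be the solution of \eqref{NLS} with $u(0)=u_0$.
\begin{itemize}
\item[(i)] \textbf{Focusing-defocusing regime}: Let $(\mu_1,\mu_2)=(1,-1)$. If $\mM(u_0)\le\mM(Q)$, then $u$ is global and scatters in both time directions.
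\item[(ii)] \textbf{Defocusing-focusing regime}: Let $(\mu_1,\mu_2)=(-1,1)$. If $\mH(u_0)\le\mH^*(W)$ and $\mK(u_0)>0$, then $u$ is global and scatters in both time directions.
\item[(iii)] \textbf{Focusing-focusing regime}: Let $(\mu_1,\mu_2)=(1,1)$. If $c:=\mM(u_0)<\mM(Q)$, $\mH(u_0)\le m_c$ and $\mK(u_0)>0$, then $u$ is global and scatters in at least one time direction. If $u$ does not scatter as $t\to\infty$, then $\mH(u_0)=m_c$ and there is a ground state $P$ of mass $c$ such that
\[
\lim_{t\to\infty}\inf_{\gamma\in\R}\|u(t)-e^{i\gamma}P\|_{H^1}=0.
\]
The same holds as $t\to-\infty$.
\end{itemize}
\end{theorem}

These ranges cannot be enlarged.

\begin{theorem}\label{sharp}
Let $d\ge3$ and $c>0$.
\begin{itemize}
\item[(i)] Let $(\mu_1,\mu_2)=(1,-1)$ and $c>\mM(Q)$. For every $h\ge\inf\{\mH(f):\mM(f)=c\}$ there is a non-scattering solution of mass $c$ and energy $h$.
\item[(ii)] Let $\mu_2=1$. Assume $h>\mH^*(W)$ if $\mu_1=-1$; $h>m_c$ if $\mu_1=1$ and $c<\mM(Q)$; and $h>0$ if $\mu_1=1$ and $c\ge\mM(Q)$. Then some solution of mass $c$ and energy $h$ with $\mK(u_0)>0$ blows up in finite time.
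\item[(iii)] Let $(\mu_1,\mu_2)=(1,1)$ and $c<\mM(Q)$. Then some solution of mass $c$ and energy $m_c$ with $\mK(u_0)>0$ does not scatter as $t\to\infty$.
\end{itemize}
\end{theorem}

Thus, on a nonempty level set $\{\mM=c,\mH=h\}$, intersected with $\{\mK>0\}$ when $\mu_2=1$, all solutions scatter if and only if, in the three regimes respectively,
\[
c\le\mM(Q);\qquad h\le\mH^*(W);\qquad c<\mM(Q)\ \text{ and }\ h<m_c.
\]

\begin{remark}
Theorem \ref{main} (ii) for $d=4$ is due to \cite{AMMZ}. Parts (ii) and (iii) use the results on the focusing energy-critical NLS listed in Theorem \ref{single}, some of which are recent preprints \cite{SZ3,CW,MMMZ}; part (i) does not. In (iii) we need neither uniqueness nor nondegeneracy of ground states. We do not prove a rate of convergence, nor uniqueness of the non-scattering solutions.
\end{remark}

\subsubsection*{Roadmap for the threshold results}

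We use the concentration compactness method of Kenig and Merle \cite{KM} with Luo's double track profile decomposition.

For $\mu_2=1$ the difficulty is that $\mK$ may tend to zero. At the threshold, the deficit in a sharp Sobolev type inequality is $O(\mK^2)$. Testing this inequality on deformations of the solution bounds both the mass current and the error in the localized virial identity by $\mK$ (Lemma \ref{threshold virial}). The bound on the current is a variant of Banica's inequality \cite{Banica}. These bounds replace the modulation analysis in the scheme of Duyckaerts, Merle and Roudenko \cite{DM,DR}. In the defocusing-focusing regime we also minimize the mass at fixed threshold energy, as in \cite{AMMZ}.

In the focusing-defocusing regime, a non-scattering solution of mass $\mM(Q)$ keeps its mass in a region $|x|=o(t)$. Its energy, however, might escape at very high frequency. We exclude this by splitting waves into incoming and outgoing parts relative to moving half-spaces and iterating over nested cones. This scheme was used in the plane by Yang, Zhang and Liu \cite{YZL}, together with interaction Morawetz estimates. Here there is a further obstacle: small mass does not make the energy-critical term small. We remove it by showing that no concentration at small scales takes place (Lemma \ref{no bubble}), treating the distant past by the dispersive estimate as in Tao \cite{Tao}. The endpoint Strichartz estimate then closes the argument.

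\subsubsection*{Outline of the paper}

Section \ref{sec:known} recalls known results. Sections \ref{sec:profiles} and \ref{sec:virial} contain the compactness and virial tools. The three regimes are treated in Sections \ref{sec:ff}--\ref{sec:fd}, and Theorem \ref{sharp} is proved in Section \ref{sec:sharp}.

\subsection{Notations and definitions}

We put $\mL(f):=\|\nabla f\|_2^2-\mu_1\frac d{d+2}\|f\|_\tas^\tas$ and $\mB(f):=\|f\|_\tbs^\tbs$, so that
\begin{equation}\label{HK}
2\mH=\mL-\mu_2\tfrac{d-2}d\mB,\qquad \mK=\mL-\mu_2\mB=2\mH-\tfrac{2\mu_2}d\mB.
\end{equation}
The sharp Gagliardo--Nirenberg inequality is
\begin{equation}\label{GN}
\tfrac d{d+2}\|f\|_\tas^\tas\le\big(\mM(f)/\mM(Q)\big)^{2/d}\|\nabla f\|_2^2.
\end{equation}
We write $f^\ld(x):=\ld^{d/2}f(\ld x)$ and $j(f):=\operatorname{Im}(\bar f\nabla f)$. The boost $u_0\mapsto e^{i\xi\cdot x}u_0$ preserves $\mM$, $\mB$, the lifespan and scattering, and adds $\xi\cdot\mathcal P+\frac12|\xi|^2\mM$ to $\mH$. The maximal lifespan is $(T^-,T^+)$. The \emph{center} $x(t)$ of a nonzero solution is a point whose $k$-th coordinate is a median of $x_k$ for the density $|u(t)|^2$, for each $k$. Finally,
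\[
p:=\tfrac{2(d+2)}{d+4},\qquad q:=\tfrac{2(d+2)}{d-2},\qquad S(I):=L_t^\infty L_x^2\cap L_t^2L_x^\tbs(I\times\R^d).
\]

\section{Small data theory and known results}\label{sec:known}

We use three equations $(E_\ell)$: $i\partial_tv+\Delta v+F_\ell(v)=0$, indexed by a limiting length scale $\ell$, with the following spaces:
\[
\begin{array}{c|c|c|c|c}
\ell&F_\ell(v)&X_\ell&D_\ell&Z_\ell\\\hline
0&\mu_2|v|^{\tbs-2}v&\dot H^1&|\nabla|&L^q_{t,x}\\
1&F(v)&H^1&\la\nabla\ra&Z:=L^\tas_{t,x}\cap L^q_{t,x}\\
\infty&\mu_1|v|^{\tas-2}v&L^2&1&L^\tas_{t,x}
\end{array}
\]
The Sobolev and H\"older inequalities give $\|v\|_{Z_\ell}\lesssim\|D_\ell v\|_S$ and
\begin{equation}\label{nonlinear}
\|D_\ell F_\ell(v)\|_{L^p_{t,x}}\lesssim\Big(\|v\|_{Z_\ell}^{\frac4d}+\|v\|_{Z_\ell}^{\frac4{d-2}}\Big)\|D_\ell v\|_S.
\end{equation}
The Strichartz estimates \cite{KT} lead to the usual local theory; see \cite{Caz,KVnotes} and \cite[Sec.~2]{Luo}.

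\begin{lemma}[Local theory]\label{local}
\begin{itemize}
\item[(i)] For $\phi\in X_\ell$ and $t_0\in[-\infty,\infty]$ there is a unique maximal Strichartz solution $V$ of $(E_\ell)$ with $e^{-it\Delta}V(t)\to\phi$ in $X_\ell$ as $t\to t_0$. If $\phi$ is small, then $\|V\|_{Z_\ell(\R)}\lesssim\|\phi\|_{X_\ell}$. Solutions depend continuously on their data.
\item[(ii)] For $t_1\in I$ we have $\|D_\ell V\|_{S(I)}\le C(\|V\|_{Z_\ell(I)})\|V(t_1)\|_{X_\ell}$. The norm $\|V\|_{Z_\ell([t_1,T^+))}$ is finite if and only if $T^+=\infty$ and $V$ scatters forward in $X_\ell$.
\item[(iii)] For each $A$ there is $\eta(A)>0$ with the following property. If $0\in I$, $\|u_0\|_{H^1}\le A$ and $\|e^{it\Delta}u_0\|_{Z(I)}\le\eta(A)$, then the solution of \eqref{NLS} exists on $I$ and $\|u\|_{Z(I)}\le\frac12$.
\end{itemize}
\end{lemma}

\begin{theorem}[Single power equations]\label{single}
A maximal solution $V$ of $(E_\ell)$ has finite $Z_\ell(\R)$-norm in the following cases:
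\begin{itemize}
\item[(i)] $\ell=\infty$, and $\mu_1=-1$ or $\mM(V)<\mM(Q)$ \cite{Dod1,Dod2};
\item[(ii)] $\ell=0$ and $\mu_2=-1$ \cite{CKSTT,RV,Visan};
\item[(iii)] $\ell=0$, $\mu_2=1$, $\mH^*(V)<\mH^*(W)$, and $\|\nabla V(t)\|_2<\|\nabla W\|_2$ for some $t$ (\cite{KV} for $d\ge5$, \cite{Dod3} for $d=4$, \cite{SZ3} for $d=3$).
\end{itemize}
Moreover:
\begin{itemize}
\item[(iv)] If $\ell=0$, $\mu_2=1$, $\mH^*(V)=\mH^*(W)$, and $\|\nabla V(t)\|_2<\|\nabla W\|_2$ for some $t$, then $V$ scatters in at least one time direction (\cite{SZ5} for $d\ge5$, \cite{MMMZ} for $d=4$, \cite{CW} for $d=3$).
\end{itemize}
\end{theorem}

\begin{theorem}\label{known}
\begin{itemize}
\item[(i)] Let $(\mu_1,\mu_2)=(1,-1)$. Every solution is global and satisfies \cite[Thm.~1.1]{TVZ}
\begin{equation}\label{uniform}
\sup_{t\in\R}\|\la\nabla\ra u\|_{S([t,t+1])}<\infty.
\end{equation}
For $c>\mM(Q)$, the infimum of $\mH$ on $\{\mM=c\}$ is attained by a positive function which generates a standing wave \cite[Prop.~1.9]{Luo}.
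\item[(ii)] If $(\mu_1,\mu_2)=(-1,1)$, then $m_c=\mH^*(W)$ for all $c>0$ \cite[Prop.~1.8]{Luo}.
\item[(iii)] If $(\mu_1,\mu_2)=(1,1)$ and $0<c<\mM(Q)$, then $0<m_c<\mH^*(W)$ and a ground state of mass $c$ exists \cite{Soave}.
\end{itemize}
\end{theorem}

\section{Double track profiles and their weak limits}\label{sec:profiles}

A \emph{frame of type} $\ell\in\{0,1,\infty\}$ is a sequence $\Gamma=(t_n,x_n,\xi_n,\ld_n)_n$ with $\ld_n\to\ell$, $t_n\to t_\infty\in[-\infty,\infty]$ and $(\xi_n)_n$ bounded. We require $\xi_n\equiv0$ if $\ell\ne\infty$, and $\ld_n\equiv1$ if $\ell=1$. With $\sigma=\frac d2-1$ for $\ell=0$ and $\sigma=\frac d2$ otherwise, put
\[
\Gamma_nv(t,x):=\ld_n^{-\sigma}e^{i\xi_n\cdot x-i|\xi_n|^2t}\,v\Big(t_n+\frac t{\ld_n^2},\frac{x-x_n-2t\xi_n}{\ld_n}\Big),\qquad
T_n\phi:=\Gamma_n[e^{it\Delta}\phi]\big|_{t=0}.
\]
Then $\Gamma_n$ is a symmetry of $(E_\ell)$ preserving the $Z_\ell$-norm, and $T_n$ is an isometry of $X_\ell$. The \emph{profile} of a bounded sequence $(f_n)_n\subset H^1$ in $\Gamma$ is the weak limit of $T_n^{-1}f_n$ in $X_\ell$. We pass to subsequences without comment.

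Two frames are \emph{equivalent} if they have the same type and $\Gamma_n^{-1}\Gamma_n'$ converges in the symmetry group. They are \emph{orthogonal} if their types differ or $\Gamma_n^{-1}\Gamma_n'$ leaves every compact subset of the group. Along a subsequence one of the two holds.

\begin{lemma}[{Double track profile decomposition, \cite[Lem.~3.7]{Luo}}]\label{decomposition}
Let $(f_n)_n$ be bounded in $H^1$ and fix $\theta\in(0,1)$. Along a subsequence, there are at most countably many pairwise orthogonal frames $\Gamma^j$, with $t_n^j\equiv0$ or $t_n^j\to\pm\infty$, in which $(f_n)_n$ has nonzero profiles $\phi^j$, such that
\[
f_n=\sum_{j\le k}\phi_n^j+w_n^k,\qquad \phi_n^j:=T_n^jP_n^j\phi^j,\qquad \lim_k\limsup_{n\to\infty}\|e^{it\Delta}w_n^k\|_{Z(\R)}=0.
\]
Here $P_n^j$ is $P_{>(\ld_n^j)^\theta}$, the identity, or $P_{\le(\ld_n^j)^\theta}$ for the types $0$, $1$, $\infty$ respectively. For each $k$ and each $\Phi\in\{\mM,\|\nabla\cdot\|_2^2,\mH,\mB\}$,
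\begin{equation}\label{decoupling}
\Phi(f_n)=\sum_{j\le k}\Phi(\phi_n^j)+\Phi(w_n^k)+o_n(1).
\end{equation}
\end{lemma}

In particular $\sum_j\|\phi^j\|_{X_{\ell_j}}^2\lesssim\sup_n\|f_n\|_{H^1}^2$, where $\ell_j$ is the type of $\Gamma^j$. By Bernstein's inequality, $\|\phi_n^j\|_2\to0$ for type $0$, and $\|e^{it\Delta}\phi_n^j\|_{L^q_{t,x}}\to0$ for type $\infty$. We record two standard consequences of orthogonality.

(a) \emph{A frame in which $(f_n)_n$ has a nonzero profile is, along a subsequence, equivalent to some $\Gamma^j$.} Otherwise we may take it orthogonal to all $\Gamma^j$. Each $(\phi_n^j)_n$ then has zero profile in it, so the profile $\phi$ of $(f_n)_n$ is that of $(w_n^k)_n$ for every $k$. Hence $\|e^{it\Delta}\phi\|_{Z_\ell}\le\limsup_n\|e^{it\Delta}w_n^k\|_Z$ for every $k$, and $\phi=0$.

(b) \emph{Suppose $\|f_n\|_{H^1}\le A$ and $\|e^{it\Delta}f_n\|_{Z(I_n)}\ge\eta$. Let $J^j$ be the limit of the intervals $t_n^j+(\ld_n^j)^{-2}I_n$. Then $\|e^{it\Delta}\phi^j\|_{Z_{\ell_j}(J^j)}\gtrsim_{A,\eta}1$ for some $j$.} Indeed, for $r\in\{\tas,q\}$, orthogonality and Strichartz give
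\[
\limsup_{n\to\infty}\|e^{it\Delta}f_n\|_{L^r_{t,x}(I_n)}^r\le\sum_j\|e^{it\Delta}\phi^j\|^r_{Z_{\ell_j}(J^j)}\lesssim A^2\sup_j\|e^{it\Delta}\phi^j\|^{r-2}_{Z_{\ell_j}(J^j)}.
\]

The \emph{nonlinear profile} attached to a profile $\phi$ in a frame of type $\ell$ is the maximal solution $V$ of $(E_\ell)$ with $e^{-it\Delta}V(t)\to\phi$ as $t\to t_\infty$.

\begin{lemma}[Weak limits]\label{weak}
Let $u_n$ solve \eqref{NLS} on $[0,s_n]$ with $\|\la\nabla\ra u_n\|_{S([0,s_n])}\le C_0$. Let $\Gamma$ be a frame such that $J_n:=[t_n,t_n+s_n\ld_n^{-2}]$ converges to an interval with nonempty interior $J$. Let $\phi$ be the profile of $(u_n(0))_n$ in $\Gamma$ and $V$ its nonlinear profile. Then $V$ exists on $J$, $\|D_\ell V\|_{S(J)}\lesssim C_0$, and $(\Gamma_n^{-1}u_n)(t)\rightharpoonup V(t)$ in $X_\ell$ for every $t\in J$.
\end{lemma}

\begin{proof}
On $J_n$, the function $U_n:=\Gamma_n^{-1}u_n$ satisfies
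\[
U_n(t)=e^{it\Delta}T_n^{-1}u_n(0)+i\int_{t_n}^te^{i(t-s)\Delta}G_n(s)\,ds,\qquad G_n=\mu_1a_n|U_n|^{\tas-2}U_n+\mu_2b_n|U_n|^{\tbs-2}U_n,
\]
where $(a_n,b_n)$ equals $(\ld_n^{4/d},1)$, $(1,1)$, $(1,\ld_n^{-4/(d-2)})$ for $\ell=0,1,\infty$. By scaling and by \eqref{nonlinear} applied to $u_n$, we have $\|D_\ell U_n\|_{S(J_n)}\lesssim C_0$ and $\|D_\ell G_n\|_{L^p_{t,x}(J_n)}\lesssim_{C_0}1$. Extend $G_n$ by zero and let $G$ be a weak limit. By Strichartz, for $t\in J$,
\[
U_n(t)\rightharpoonup U(t):=e^{it\Delta}\phi+i\int_{t_\infty}^te^{i(t-s)\Delta}G(s)\,ds\quad\text{in }X_\ell,
\]
and $\|D_\ell U\|_{S(J)}\lesssim C_0$.

The sequence $U_n$ is locally bounded in $L_t^2H_x^{1/2}$. This is clear for $\ell\ne\infty$. For $\ell=\infty$ it follows from local smoothing \cite{CoSa}, with the Christ--Kiselev lemma for the Duhamel term. Hence $U_n\to U$ in $L^2_{\rm loc}(J\times\R^d)$, and so almost everywhere along a subsequence. Therefore $G=F_\ell(U)$ on $J$, and $U=V$ by uniqueness.
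\end{proof}

We call a profile \emph{forward bad} if $t_\infty<\infty$ and $V$ has infinite $Z_\ell$-norm on the part of its lifespan to the right of $t_\infty$. \emph{Backward bad} is defined symmetrically. Note that a profile in Lemma \ref{decomposition} which is bad in both directions has $t_n^j\equiv0$.

The next statement is a one-sided form of the usual nonlinear profile decomposition; compare \cite[Sec.~4.3]{Luo}.

\begin{proposition}\label{bad}
Let $u_n$ be maximal solutions of \eqref{NLS} with $\|u_n\|_{L^\infty_tH^1_x}\le A$ and $\|u_n\|_{Z([0,T_n^+))}\to\infty$, infinite values being allowed. Then every decomposition of $(u_n(0))_n$ as in Lemma \ref{decomposition} contains a forward bad profile. The same holds backward in time.
\end{proposition}

\begin{proof}
Fix $N$. For large $n$ choose consecutive intervals $I_n^i=[s_n^{i-1},s_n^i]$, $1\le i\le N$, with $s_n^0=0$ and $\|u_n\|_{Z(I_n^i)}=1$. By Lemma \ref{local},
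\[
\|\la\nabla\ra u_n\|_{S(I_n^i)}\lesssim_A1,\qquad \|e^{i(t-s_n^{i-1})\Delta}u_n(s_n^{i-1})\|_{Z(I_n^i)}\ge\eta(A).
\]
Fix $i$ and apply (b) to $(u_n(s_n^{i-1}))_n$. We obtain a frame, a profile $\psi$ and a limiting interval $J_i$ with $\|e^{it\Delta}\psi\|_{Z_\ell(J_i)}\gtrsim_A1$. By Lemma \ref{weak} on $I_n^i$, the weak limit $V$ of $u_n$ in this frame is the nonlinear profile of $\psi$, and $\|D_\ell V\|_{S(J_i)}\lesssim_A1$. Duhamel's formula and \eqref{nonlinear} then give
\begin{equation}\label{lower}
\|V\|_{Z_\ell(J_i)}\ge\kappa,
\end{equation}
where $\kappa>0$ depends only on $A$.

Now refer the same frame to the time origin $0$ and apply Lemma \ref{weak} on $[0,s_n^N]$. It shows that $V$ is also the nonlinear profile of the profile of $(u_n(0))_n$ in this frame. As $V\ne0$, that profile is nonzero. By (a), the frame is equivalent to some $\Gamma^{j(i)}$. Replacing it by $\Gamma^{j(i)}$ changes $V$ and $J_i$ by a symmetry, so \eqref{lower} holds with $V=V^{j(i)}$. The intervals $J_i$ lie to the right of $t_\infty^{j(i)}$, and those with the same $j(i)$ do not overlap.

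Suppose no profile is forward bad. Then for each $j$ the number of non-overlapping intervals to the right of $t^j_\infty$ on which $V^j$ satisfies \eqref{lower} is bounded. By small data theory this number is zero for all large $j$. So $N$ is bounded, although it was arbitrary.
\end{proof}

\section{Virial and variational estimates}\label{sec:virial}

\subsection{The localized virial identity}

For a solution $u$ and a smooth compactly supported vector field $Y$ we have
\begin{equation}\label{laws}
\partial_t|u|^2=-2\diver j(u),\qquad \frac d{dt}\int Y\cdot j(u)\,dx=\mK_Y(u),
\end{equation}
where
\[
\mK_Y(f):=\int2\operatorname{Re}(\partial_kY_l\,\partial_k\bar f\,\partial_lf)-\tfrac12(\Delta\diver Y)|f|^2-\diver Y\Big(\tfrac{2\mu_1}{d+2}|f|^\tas+\tfrac{2\mu_2}d|f|^\tbs\Big)\,dx.
\]
For $Y=x$ this expression equals $2\mK(f)$. Fix a radial cutoff $0\le\chi\le1$ with $\chi=1$ on $\{|x|\le1\}$ and $\chi=0$ on $\{|x|\ge2\}$. Put
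\[
Y_R:=x\chi(x/R),\qquad \tau_R(f):=\int_{|x|>R}|\nabla f|^2\,dx.
\]
The Hardy and Sobolev inequalities outside a ball, together with H\"older, give
\begin{equation}\label{tail}
|\mK_{Y_R}(f)-2\mK(f)|\lesssim\int_{|x|>R}|\nabla f|^2+|x|^{-2}|f|^2+|f|^\tas+|f|^\tbs\,dx\lesssim\tau_R(f),
\end{equation}
with constants depending only on a bound for $\|f\|_{H^1}$. The first part of the next lemma follows \cite{DHR}.

\begin{lemma}\label{average}
Let $u\ne0$ be a solution on $[0,\infty)$, bounded in $H^1$, with $\mathcal P(u)=0$. Assume that $\|u(t)\|_{L^2(|x-x(t)|>\vare t)}\to0$ for every $\vare>0$. Then $x(t)=o(t)$, so that
\begin{equation}\label{sublinear}
\lim_{t\to\infty}\|u(t)\|_{L^2(|x|>\vare t)}=0\quad\text{for every }\vare>0.
\end{equation}
If also $\tau_t(u(t))\to0$, then $\frac1T\int_0^T\mK(u(t))\,dt\to0$ as $T\to\infty$.

Both decay assumptions hold if the orbit is precompact in $H^1$ modulo translations.
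\end{lemma}

\begin{proof}
By \eqref{laws}, the mass of $u(t)$ in $\{|x|>2R\}$ is at most $\int_{|x|>R}|u_0|^2+Ct/R$. Taking $R$ to be a large multiple of $t$ gives $|x(t)|\le C_1t$ for large $t$.

Let $R=(C_1+1)T$. Then $\sup_{t\le T}\|u(t)\|_{L^2(|x|>R)}\to0$ as $T\to\infty$. Since $\int j(u)=0$, we get $|\frac d{dt}\int Y_R|u|^2|\lesssim\|u(t)\|_{L^2(|x|>R)}=o(1)$ on $[0,T]$. The integral $\int Y_R|u|^2$ is $o(T)$ at time $0$ and equals $\mM(u)x(T)+o(T)$ at time $T$. Hence $x(T)=o(T)$.

Next take $R=T$. By \eqref{sublinear}, $\|Y_Tu(t)\|_2=o(T)$ for $t\in\{0,T\}$. Also $\sup_{t\le T}\tau_T(u(t))\to0$. Integrating the second identity in \eqref{laws} and using \eqref{tail} gives $\int_0^T\mK(u)\,dt=o(T)$.

If the orbit is precompact modulo translations, then $\{u(t,\cdot+x(t))\}$ is precompact. This gives the first assumption, and then the second because $x(t)=o(t)$.
\end{proof}

\subsection{Variational estimates}

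In the rest of this section $\mu_2=1$ and $c>0$ is fixed, with $c<\mM(Q)$ if $\mu_1=1$. Constants may depend on $c$. By \eqref{GN}, $\mL(f)\gtrsim\|\nabla f\|_2^2$ whenever $\mM(f)\le c$. Put $b:=dm_c$ and
\[
\mG(f):=\mL(f)-b^{\frac2d}\mB(f)^{1-\frac2d},\qquad
\mA_c:=\{f\in H^1:0<\mM(f)\le c,\ \mH(f)\le m_c,\ \mB(f)<b\}.
\]
Note that $b\le d\mH^*(W)=\|\nabla W\|_2^2=\mB(W)$. By \eqref{HK}, $\mL\le b$ on $\mA_c$, so $\mA_c$ is bounded in $H^1$.

\begin{lemma}\label{variational}
Let $0<\mM(f)\le c$.
\begin{itemize}
\item[(i)] $\mG(f)\ge0$. If $\mu_1=-1$, then $\mG(f)\ge\frac d{d+2}\|f\|_\tas^\tas$. If $\mu_1=1$, then $c\mapsto m_c$ is strictly decreasing.
\item[(ii)] If $\mH(f)\le m_c$ and $\mB(f)=b$, then $\mu_1=1$ and $f=e^{i\gamma}P$ for a ground state $P$ of mass $c$. This function generates a standing wave.
\item[(iii)] If $\mH(f)\le m_c$, then $\mK(f)>0$ if and only if $\mB(f)<b$. The set $\mA_c$ is invariant under the flow.
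\end{itemize}
\end{lemma}

\begin{proof}
(i) There is a unique $\ld>0$ with $\mK(f^\ld)=0$, and for it $d\mH(f^\ld)=\mL(f)^{\frac d2}\mB(f)^{1-\frac d2}$. Thus
\begin{equation}\label{quotient}
b=\inf\{\mL(f)^{\frac d2}\mB(f)^{1-\frac d2}:\mM(f)=c\}.
\end{equation}
For $\mu_1=-1$, the claim is the sharp Sobolev inequality. Let $\mu_1=1$. By \eqref{quotient}, $\mG\ge0$ at mass $c$. If $\mM(f)<c$ and $\mM(\theta f)=c$, then $\theta>1$ and $\mG(f)>\theta^{-2}\mG(\theta f)\ge0$. For a ground state of mass $c'<c$ we have $\mL=\mB=dm_{c'}$, so this strict inequality gives $m_{c'}>m_c$.

(ii) Here $\mG(f)=2(\mH(f)-m_c)\le0$. By the proof of (i), $\mu_1=1$, $\mM(f)=c$ and $\mG(f)=0$. For any $f\in H^1$,
\begin{equation}\label{diamagnetic}
\mG(f)=\mG(|f|)+\int_{f\ne0}\frac{|j(f)|^2}{|f|^2}\,dx.
\end{equation}
Hence $j(f)=0$, and $P:=|f|$ minimizes $\mG$ at mass $c$. Since $\mB(P)=b$, the Lagrange equation is $-\Delta P+\omega P=F(P)$, and $P$ minimizes $m_c$. By elliptic regularity and the strong maximum principle, $P$ is continuous and positive. Now $j(f)=0$ forces $f/P$ to be constant.

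(iii) If $\mB(f)<b$, then $\mL(f)>\mB(f)$ by (i). If $\mK(f)>0$, then $\mB(f)<d\mH(f)\le b$ by \eqref{HK}. Finally, a solution starting in $\mA_c$ cannot reach $\mB=b$, since by (ii) and uniqueness it would be a standing wave with $\mB\equiv b$.
\end{proof}

\begin{lemma}\label{profiles}
Let $f_n\in\mA_c$ with $\mM(f_n)\to c_0$ and $\mH(f_n)\to h$. Let $V$ be the nonlinear profile of some $\phi^j$ in Lemma \ref{decomposition}. Write $h(V):=\mH^*(V)$ for type $0$ and $h(V):=\mH(V)$ for type $1$.
\begin{itemize}
\item[(i)] For types $1$ and $\infty$, $\mM(V)\le c_0$. In case of equality, $\|f_n-\phi_n^j\|_2\to0$ and all other profiles are of type $0$.
\item[(ii)] For types $0$ and $1$, $h(V)\le h$. In case of equality, $\|\nabla(f_n-\phi_n^j)\|_2\to0$ and all other profiles are of type $\infty$.
\item[(iii)] For type $1$, either $V(t)\in\mA_c$, or $V$ is the standing wave of a ground state of mass $c$. For type $0$, either $\|\nabla V(t)\|_2<\|\nabla W\|_2$ for some $t$, or $V$ equals $W$ up to symmetries.
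\end{itemize}
\end{lemma}

\begin{proof}
Part (i) follows from \eqref{decoupling}. Each piece $g_n$ of the decomposition has $\mM(g_n)\le c+o(1)$ and $\mB(g_n)\le b+o(1)$. Lemma \ref{variational} (i), applied after multiplication by a constant tending to $1$, gives $\mL(g_n)\ge\mB(g_n)-o(1)$. Hence
\[
\mH(g_n)\ge\tfrac1d\mL(g_n)-o(1)\ge c_1\|\nabla g_n\|_2^2-o(1)
\]
for some $c_1>0$. Since $\mH(\phi_n^j)\to h(V)$, (ii) follows from \eqref{decoupling}.

If $t_n^j\equiv0$, then $\mB(V(0))\le b$. Otherwise $\mB(V(t_n^j))\to0$. For type $1$, (iii) now follows from Lemma \ref{variational}. For type $0$, use $\|\nabla V\|_2^2=2h(V)+\frac{d-2}d\mB(V)\le b\le\|\nabla W\|_2^2$ at such a time. Equality forces $V$ to be a Sobolev optimizer with the normalization of $W$.
\end{proof}

The next lemma is Theorem \ref{luo} (ii), (iii) without radiality. We include the short proof in order to cover $d=3$.

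\begin{lemma}\label{below}
If $u_0\in\mA_c$ and $\mH(u_0)<m_c$, then $\|u\|_{Z(\R)}<\infty$.
\end{lemma}

\begin{proof}
Suppose not. Let $\mN$ be the set of data in $\mA_c$ with $\mH\le\mH(u_0)$ whose solutions have infinite $Z$-norm. Take a sequence $(f_n)_n\subset\mN$ minimizing $\mM+\mH$. After time translations, the $Z$-norms of the solutions diverge in both directions.

By Theorem \ref{single} and Lemma \ref{profiles}, a bad profile is of type $1$ and has $V(t)\in\mN$. By minimality it carries all the mass and energy, so it is the only profile. By Proposition \ref{bad} it is bad in both directions. Hence translates of $f_n$ converge in $H^1$ to a minimizer in $\mN$, whose solution $v$ has infinite norm in both directions.

The same argument applied to any sequence $v(s_n)$ shows that the orbit of $v$ is precompact modulo translations, with limit points in $\mN$. Thus $v$ is global and $\inf_t\mK(v(t))>0$. Also $\mathcal P(v)=0$, since otherwise a boost would lower $\mH$. This contradicts Lemma \ref{average}.
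\end{proof}

\subsection{The virial at the threshold}

\begin{lemma}\label{threshold virial}
There is $\tau_0>0$ such that, for all $f\in\mA_c$ with $\mH(f)=m_c$, the following hold.
\begin{itemize}
\item[(i)] $\mK(f)=\frac2d(b-\mB(f))$ and $\mG(f)\lesssim\mK(f)^2$.
\item[(ii)] $|\int Y\cdot j(f)\,dx|\lesssim\mK(f)\,\||Y|f\|_2$ for every bounded vector field $Y$.
\item[(iii)] If $R>0$ and $\tau_R(f)\le\tau_0$, then $\mK_{Y_R}(f)\ge\mK(f)$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $y=\mB(f)/b\in(0,1)$. By \eqref{HK}, $\mK(f)=\frac{2b}d(1-y)$ and
\[
\mG(f)=b\Big(\tfrac2d+\big(1-\tfrac2d\big)y-y^{1-\frac2d}\Big)\lesssim(1-y)^2.
\]
This is (i). Part (ii) follows from (i), \eqref{diamagnetic}, $\mG(|f|)\ge0$ and Cauchy--Schwarz.

For (iii), write $\tau=\tau_R(f)$. If $y\le\frac12$, then $\mK(f)\ge b/d$ and \eqref{tail} suffices. Let $y>\frac12$. Let $\Phi_\vare$ be the flow of $\tilde Y:=x-Y_R$, and put
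\[
f_\vare:=(\det D\Phi_\vare)^{1/2}f\circ\Phi_\vare,\qquad|\vare|\le1.
\]
Then $\mM(f_\vare)=\mM(f)$, so $g(\vare):=\mG(f_\vare)\ge0$.

The map $\Phi_\vare$ is the identity on $\{|x|\le R\}$ and a dilation on $\{|x|\ge6R\}$, and it depends on $R$ only through scaling. After a change of variables, $\mL(f_\vare)$ and $\mB(f_\vare)$ are therefore smooth in $\vare$. Their first two derivatives are bounded by the integral in \eqref{tail}, hence by $O(\tau)$. If $\tau_0$ is small, then $\mB(f_\vare)\ge b/4$, and so $|g'|+|g''|\le C\tau$ on $[-1,1]$. We may assume $\tau>0$. Taylor's formula at $\vare=-g'(0)/(C\tau)$ and $g\ge0$ give
\[
|g'(0)|^2\le2C\tau g(0)\lesssim\tau\mK(f)^2.
\]
Differentiation shows that $\mK_{\tilde Y}(f)=2\partial_\vare\mH(f_\vare)|_{\vare=0}$. Therefore
\[
2\mK(f)-\mK_{Y_R}(f)=\mK_{\tilde Y}(f)=g'(0)+\tfrac{d-2}d\big(y^{-\frac2d}-1\big)\,\partial_\vare\mB(f_\vare)\big|_{\vare=0}=O\big((\sqrt\tau+\tau)\mK(f)\big).
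\]
This proves (iii) for small $\tau_0$.
\end{proof}

\section{Threshold dynamics for the focusing-focusing \eqref{NLS}}\label{sec:ff}

In this section $\mu_1=\mu_2=1$ and $0<c<\mM(Q)$.

\begin{lemma}\label{ff compact}
Let $u_n$ be solutions with $u_n(0)\in\mA_c$ whose $Z$-norms diverge in one time direction. Then the decomposition of $(u_n(0))_n$ has exactly one profile. It is of type $1$ and bad in that direction, $\mM(V)=c$, $\mH(V)=m_c$, and $\|u_n(0)-\phi_n^1\|_{H^1}\to0$.
\end{lemma}

\begin{proof}
Proposition \ref{bad} gives a bad profile. Since $c<\mM(Q)$ and $m_c<\mH^*(W)$, Theorem \ref{single} and Lemma \ref{profiles} exclude the types $\infty$ and $0$. Let $c'=\mM(V)\le c$. If $\mH(V)<m_{c'}$, then $V(t)\in\mA_{c'}$ by Lemma \ref{profiles} (iii), and $V$ scatters by Lemma \ref{below}. Hence $m_{c'}\le\mH(V)\le m_c$. Strict monotonicity gives $c'=c$ and $\mH(V)=m_c$. The rest follows from Lemma \ref{profiles} (i), (ii).
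\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (iii)]
We have $u_0\in\mA_c$. Suppose $\|u\|_{Z([0,T^+))}=\infty$. By Lemma \ref{below}, $\mH(u)=m_c$. Moreover $\mathcal P(u)=0$, since otherwise a boost would bring $u$ below the threshold.

If $s_n\uparrow T^+$, the norms of $u(s_n+\cdot)$ diverge in both directions. The profile given by Lemma \ref{ff compact} is then bad in both directions, so translates of $u(s_n)$ converge in $H^1$ along a subsequence. Hence $T^+=\infty$ and $\{u(t,\cdot+x(t)):t\ge0\}$ is precompact in $H^1$.

Write $k(t):=\mK(u(t))>0$. By Lemma \ref{average}, $\liminf_{t\to\infty}k(t)=0$. Choose $R_0$ such that, for all $t\ge0$,
\[
\int_{|x-x(t)|>R_0}|\nabla u(t)|^2\,dx\le\tau_0,\qquad\int_{|x-x(t)|>R_0}|u(t)|^2\,dx\le\frac c4.
\]
Let $t_1\le t\le t_2$, $\rho=|x(t)-x(t_1)|$ and $\theta(x)=\min\{|x-x(t_1)|,\rho\}$. Then
\[
\int\theta|u(t_1)|^2\,dx\le cR_0+\tfrac c4\rho,\qquad\int\theta|u(t)|^2\,dx\ge\tfrac{3c}4(\rho-R_0).
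\]
By \eqref{laws} and Lemma \ref{threshold virial} (ii), $|\frac d{dt}\int\theta|u|^2|\lesssim k$. Therefore
\begin{equation}\label{motion}
\sup_{t_1\le t\le t_2}|x(t)-x(t_1)|\lesssim R_0+\int_{t_1}^{t_2}k\,dt.
\end{equation}
Use the virial identity centered at $x(t_1)$, with $R$ equal to $R_0$ plus the left side of \eqref{motion}. Lemma \ref{threshold virial} (ii), (iii) give
\begin{equation}\label{closing}
\int_{t_1}^{t_2}k\,dt\le C\Big(R_0+\int_{t_1}^{t_2}k\,dt\Big)\big(k(t_1)+k(t_2)\big).
\end{equation}
Fix $t_1$ with $Ck(t_1)\le\frac14$, and let $t_2\to\infty$ along a sequence with $k(t_2)\to0$. We obtain $\int_0^\infty k\,dt<\infty$.

By \eqref{motion}, $x(t)$ is bounded, so the forward orbit is precompact in $H^1$. As $u$ is Lipschitz in time with values in $H^{-1}$, it is uniformly continuous in $H^1$. Hence $k(t)\to0$. By Lemmas \ref{threshold virial} (i) and \ref{variational} (ii), every limit point of $u(t)$ has the form $e^{i\gamma}P$ with $P$ a ground state of mass $c$. For $\theta\in C_c^\infty$, the derivative of $\int\theta|u|^2$ is $O(k)$, so this integral converges. Thus $P$ is the same for all limit points, which proves the convergence.

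Negative times are symmetric. If $u$ scattered in neither direction, then \eqref{closing} would hold on all of $\R$. Letting $t_1\to-\infty$ and $t_2\to\infty$ would give $k\equiv0$, which is false.
\end{proof}

\section{Threshold scattering for the defocusing-focusing \eqref{NLS}}\label{sec:df}

In this section $(\mu_1,\mu_2)=(-1,1)$ and $c>0$, so $m_c=\mH^*(W)$. Let $\mN_c$ be the set of data in $\mA_c$ whose solutions have infinite $Z$-norm in both directions. Call a sequence of solutions with $u_n(0)\in\mA_c$ \emph{critical} if
\[
\|u_n\|_{Z([0,T_n^+))}=\infty\ \text{ for all }n,\qquad\|u_n\|_{Z((T_n^-,0])}\to\infty.
\]
Then $\mH(u_n)=m_c$ by Lemma \ref{below}. For any $s_n\in[0,T_n^+)$, the sequence $u_n(s_n+\cdot)$ is again critical.

\begin{lemma}\label{alternative}
Along a subsequence, a critical sequence satisfies one of the following:
\begin{itemize}
\item[(a)] $u_n(0,\cdot+x_n)\to\phi$ in $\dot H^1$ for some $x_n\in\R^d$ and $\phi\in\mN_c$;
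\item[(b)] $\ld_n^{\frac{d-2}2}u_n(0,x_n+\ld_n\cdot)\to e^{i\gamma}W$ in $\dot H^1$ for some $x_n\in\R^d$, $\gamma\in\R$ and $\ld_n\to0$.
\end{itemize}
In case (b), $\mK(u_n(0))\to0$.
\end{lemma}

\begin{proof}
By Theorem \ref{single} and Lemmas \ref{profiles} and \ref{below}, a bad profile has type $0$ or $1$ and satisfies $h(V)=m_c$. By Lemma \ref{profiles} (ii), all other profiles are of type $\infty$, and these are not bad. So by Proposition \ref{bad} this profile is bad in both directions, and its time parameter vanishes. For type $1$ we get (a). For type $0$, Lemma \ref{profiles} (iii) and Theorem \ref{single} (iv) show that $V$ is $W$ up to symmetries, which gives (b). In that case $\mB(u_n(0))\to\mB(W)=b$, and Lemma \ref{threshold virial} (i) gives the last claim.
\end{proof}

\begin{lemma}\label{no W}
Case (b) does not occur.
\end{lemma}

\begin{proof}
Assume (b) and put
\[
\tilde u_n(t):=\ld_n^{\frac{d-2}2}u_n(t,x_n+\ld_n\cdot),\qquad\delta_n(t):=\inf_\gamma\|\tilde u_n(t)-e^{i\gamma}W\|_{\dot H^1},\qquad k_n(t):=\mK(u_n(t)).
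\]
Fix $R$ large and $\vare_0>0$ small, so that $\delta_n(t)\le\vare_0$ implies $\tau_R(\tilde u_n(t))\le\tau_0$. Suppose $\delta_n\le\vare_0$ on $[0,s]$. Use the virial identity centered at $x_n$ with radius $R\ld_n$. By H\"older and Sobolev, $\||Y_{R\ld_n}(\cdot-x_n)|u_n\|_2\lesssim R^2\ld_n^2$. Hence Lemma \ref{threshold virial} gives
\begin{equation}\label{scaled virial}
\int_0^sk_n\,dt\lesssim R^2\ld_n^2\big(k_n(0)+k_n(s)\big).
\end{equation}
Similarly, for $\theta\in C_c^\infty$, \eqref{laws} and Lemma \ref{threshold virial} (ii) give
\begin{equation}\label{scaled mass}
\Big|\frac d{dt}\int\theta|\tilde u_n|^2\,dx\Big|\lesssim_\theta\ld_n^{-2}k_n.
\end{equation}

\emph{Step 1: for large $n$, $\delta_n<\vare_0$ on $[0,T_n^+)$.} Otherwise, along a subsequence, there is a first time $s_n>0$ with $\delta_n(s_n)=\vare_0$. Apply Lemma \ref{alternative} to $u_n(s_n+\cdot)$. Case (a) would give $\tilde u_n(s_n)\rightharpoonup0$ because $\ld_n\to0$, and this is incompatible with $\delta_n(s_n)=\vare_0<\|W\|_{\dot H^1}$.

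So (b) holds. Thus $k_n(s_n)\to0$, and $\tilde u_n(s_n)$ is within $o(1)$ in $\dot H^1$ of the orbit of $W$ under phase, translation and scaling. The corresponding parameters stay in a compact set, since $\tilde u_n(s_n)$ does not tend weakly to zero. Hence $\tilde u_n(s_n)\to\tilde W$ in $\dot H^1$, where $\tilde W$ lies in that orbit and $\inf_\gamma\|\tilde W-e^{i\gamma}W\|_{\dot H^1}=\vare_0$.

On the other hand, \eqref{scaled virial} and \eqref{scaled mass} show that $\int\theta(|\tilde u_n(s_n)|^2-|\tilde u_n(0)|^2)\,dx\to0$ for every $\theta\in C_c^\infty$. So $|\tilde W|=W$, that is, $\tilde W=e^{i\gamma}W$ for some $\gamma$. This is a contradiction.

\emph{Step 2.} Fix $n$ as in Step 1. For small $\vare_0$ we have $\|\tilde u_n(t)\|_{L^\tas(|x|<1)}\gtrsim1$ on $[0,T_n^+)$. By Lemmas \ref{variational} (i) and \ref{threshold virial} (i),
\[
k_n(t)^2\gtrsim\|u_n(t)\|_\tas^\tas\gtrsim\ld_n^{4/d}.
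\]
As $k_n$ is bounded, \eqref{scaled virial} forces $T_n^+<\infty$.

By Strichartz and the closeness to a fixed rescaling of $W$, the $L^q_{s,x}([0,\sigma])$-norm of $e^{is\Delta}u_n(t)$ is at most $C\vare_0+o(1)$ as $\sigma\to0$, uniformly in $t$. Its $L^\tas_{s,x}([0,\sigma])$-norm is $O(\sigma^{1/\tas})$ by Sobolev. If $\vare_0$ was chosen small in terms of $c$, Lemma \ref{local} (iii) extends $u_n$ beyond $T_n^+$. This is again a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (ii)]
Let $c=\mM(u_0)$, so that $u_0\in\mA_c$. Suppose $\|u\|_{Z([0,T^+))}=\infty$. For $s_n\uparrow T^+$ the sequence $u(s_n+\cdot)$ is critical, so $\mN_c\ne\emptyset$ by Lemmas \ref{alternative} and \ref{no W}.

Every sequence in $\mN_c$ generates a critical sequence. It therefore has a subsequence whose translates converge to an element of $\mN_c$, strongly in $\dot H^1$ and weakly in $L^2$. Consequently $\mM$ attains its minimum on $\mN_c$. Let $v$ be a solution with such data. For sequences taken from the orbit of $v$ no mass can be lost in the limit, so the convergence is strong in $H^1$.

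The orbit of $v$ is thus precompact modulo translations, with limit points in $\mN_c$. Hence $v$ is global and $\inf_t\mK(v(t))>0$. By Lemma \ref{below} and a boost, $\mathcal P(v)=0$. This contradicts Lemma \ref{average}. Negative times are symmetric.
\end{proof}

\section{Threshold scattering for the focusing-defocusing \eqref{NLS}}\label{sec:fd}

In this section $(\mu_1,\mu_2)=(1,-1)$, so all solutions are global and satisfy \eqref{uniform}. Write $r:=\tbs$. Fix $\nu>r$ so close to $r$ that $F$ maps bounded sets of $H^1$ to bounded sets of $L^{\nu'}$. Then
\begin{equation}\label{beta}
\sup_t\|F(u(t))\|_{\nu'}<\infty,\qquad\beta:=d\Big(\frac12-\frac1\nu\Big)>1.
\end{equation}

\subsection{Localization of the mass}

\begin{lemma}\label{mass}
Let $\mM(u)=\mM(Q)$ and $\|u\|_{Z([0,\infty))}=\infty$. Then $\|u(t)\|_{L^2(|x-x(t)|>\vare t)}\to0$ as $t\to\infty$, for every $\vare>0$.
\end{lemma}

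\begin{proof}
Let $s_n\to\infty$ and decompose $(u(s_n))_n$. By Theorems \ref{single} and \ref{luo} (i), a bad profile is of type $1$ or $\infty$ and has mass $\mM(Q)$. By \eqref{decoupling} there is at most one such profile. By Proposition \ref{bad} it exists and is bad in both directions. Therefore
\[
u(s_n)=T_n\phi+o_{L^2}(1),\qquad T_n\phi=\ld_n^{-\frac d2}e^{i\xi_n\cdot x}\phi\Big(\frac{x-x_n}{\ld_n}\Big),
\]
with $\ld_n\equiv1$ or $\ld_n\to\infty$. In particular $|x(s_n)-x_n|\lesssim\ld_n$, and it suffices to show $\ld_n=o(s_n)$.

Assume $\ld_n\to\infty$. Choose $\psi$ with $\hat\psi\in C_c^\infty$ and $\la\phi,\psi\ra\ne0$. The Fourier support of $T_n\psi$ has measure $O(\ld_n^{-d})$. Hence $\la e^{is_n\Delta}u_0,T_n\psi\ra\to0$, and $\|e^{is\Delta}T_n\psi\|_\nu\lesssim\ld_n^{-\beta}$ for all $s$. Duhamel's formula and \eqref{beta} give
\[
|\la\phi,\psi\ra|=|\la u(s_n),T_n\psi\ra|+o(1)\lesssim s_n\ld_n^{-\beta}+o(1).
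\]
So $\ld_n\lesssim s_n^{1/\beta}=o(s_n)$.
\end{proof}

\subsection{Absence of concentration}

\begin{lemma}\label{no bubble}
Every solution satisfies $\lim_{N\to\infty}\sup_{t\ge0}\|P_{>N}u(t)\|_r=0$.
\end{lemma}

\begin{proof}
Otherwise $\|P_{>N_n}u(s_n)\|_r\gtrsim1$ for some $N_n\to\infty$ and $s_n\geq0$. By continuity of $u$ in $H^1$, $s_n\to\infty$. The refined Sobolev inequality
\[
\|f\|_r\lesssim\|\nabla f\|_2^{1-\frac2d}\Big(\sup_NN^{1-\frac d2}\|P_Nf\|_\infty\Big)^{\frac2d}
\]
(see \cite{KVnotes}) gives $\ld_n\to0$ and $x_n$ such that $\ld_n^{\frac{d-2}2}u(s_n,x_n+\ld_n\cdot)$ has a nonzero weak limit in $\dot H^1$.

By \eqref{uniform}, Lemma \ref{weak} applies to $u(s_n-1+\cdot)$ on $[0,2]$ with the frame $(-\ld_n^{-2},x_n,0,\ld_n)$. The weak limit just found is $V(0)$. The profile $\phi$ is the weak limit of the same rescaling of
\[
e^{i\Delta}u(s_n-1)=e^{is_n\Delta}u_0+i\int_0^{s_n-1}e^{i(s_n-s)\Delta}F(u(s))\,ds.
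\]
The first term tends to zero in $L^r$, and this norm is invariant under the rescaling. By the dispersive estimate and \eqref{beta}, the second term has $L^\nu$-norm $\lesssim\int_1^\infty s^{-\beta}ds<\infty$. After rescaling, its $L^\nu$-norm is $O(\ld_n^{\beta-1})\to0$. Hence $\phi=0$ and $V\equiv0$, a contradiction.
\end{proof}

\subsection{Decay of the exterior kinetic energy}

Let $0<a'<a\le1$ and $\delta:=(a-a')/4$. Fix a smooth function $\vartheta$ with $\vartheta=0$ on $(-\infty,-1]$ and $\vartheta=1$ on $[1,\infty)$. Let $\Pi_+$ be the Fourier multiplier with symbol $\vartheta\big(\delta^{-1}(2\xi_1-\frac{a+a'}2)\big)$, and let $\Pi_-:=1-\Pi_+$. The velocity $v=2\xi_1$ satisfies
\[
v\ge v_+:=a'+\delta\ \text{ on the support of }\Pi_+,\qquad v\le v_-:=a-\delta\ \text{ on the support of }\Pi_-.
\]
By Mikhlin's theorem, $\Pi_\pm$ are bounded on $L^2$ and $L^{r'}$ uniformly in $a,a'$. For $s,t\ge1$ put
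\[
E(t,s):=1_{\{x_1>at\}}\,\Pi\,e^{i(t-s)\Delta}\,1_{\{x_1\le a's\}},\qquad\Pi=\Pi_-\text{ if }s<t,\quad\Pi=\Pi_+\text{ if }s>t.
\]
Planar estimates of the following kind appear in \cite{YZL}.

\begin{lemma}\label{kernel}
For every integer $k\ge2$,
\[
\|E(t,s)\|_{L^2\to L^2}\lesssim_k\delta^{-2k}\max\{s,t\}^{1-k},\qquad
\|E(t,s)\|_{L^{r'}\to L^r}\lesssim\delta^{-8}\max\{s,t\}^{-3}|t-s|^{-1+\frac1d}.
\]
\end{lemma}

\begin{proof}
Let $\tau=t-s$ and let $\pi(\xi_1)$ be the symbol of $\Pi$. In the first variable, $\Pi e^{i\tau\Delta}$ is convolution with
\[
K(z)=\frac1{2\pi}\int e^{i(z\xi_1-\tau\xi_1^2)}\pi(\xi_1)\,d\xi_1,
\]
and only $z>z_0:=at-a's$ enters $E(t,s)$. Put $\rho:=z-z_0+\delta\max\{s,t\}$. On the support of $\pi$, the derivative of the phase is
\[
z-v\tau=\begin{cases}z-z_0+\delta t+3\delta s+|\tau||v-v_-|,&s<t,\\ z-z_0+\delta s+3\delta t+|\tau||v-v_+|,&s>t.\end{cases}
\]
So it is at least $\rho+|\tau||v-v_\mp|$. The second derivative is $-2\tau$, and $|\tau|\le\rho/\delta$.

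Integrate by parts $k$ times. The resulting terms are bounded by $|\pi^{(i)}||\tau|^{k-i}(\rho+|\tau||v-v_\mp|)^{i-2k}$ with $0\le i\le k$. For $i\ge1$, $\pi^{(i)}$ is $O(\delta^{-i})$ and is supported on an interval of length $\delta$. For $i=0$, the integral is $O(|\tau|^{k-1}\rho^{1-2k})$. Altogether $|K(z)|\lesssim_k\delta^{1-k}\rho^{-k}$.

Thus every Lebesgue norm of $K1_{\{z>z_0\}}$ is $O(\delta^{-2k}\max\{s,t\}^{1-k})$. In the other $d-1$ variables the propagator is unitary on $L^2$, and it maps $L^{r'}$ to $L^r$ with norm $O(|\tau|^{-\frac{d-1}d})$. The claims follow from the inequalities of Minkowski and Young, with $k=4$ for the second one.
\end{proof}

\begin{proposition}\label{exterior}
If a solution satisfies \eqref{sublinear}, then $\|\nabla u(t)\|_{L^2(|x|>t)}\to0$ as $t\to\infty$.
\end{proposition}

\begin{proof}
Let $\alpha:=1/(3\sqrt d)$. The set $\{|x|>t\}$ is covered by the half-spaces $\{\pm x_l>3\alpha t\}$, so by symmetry it suffices to treat $\{x_1>3\alpha t\}$. Let $w$ be a first order derivative of $u$. Then
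\[
i\partial_tw+\Delta w+G=0,\qquad|G|\lesssim U|w|,\qquad U:=|u|^{\frac4d}+|u|^{\frac4{d-2}}.
\]
By \eqref{uniform}, $G$ is bounded in $L_t^2L_x^{r'}\cap L^p_{t,x}$ uniformly on unit time intervals.

\emph{Step 1: consequences of \eqref{sublinear}.} If $\hat\psi\in C_c^\infty(\R^d\setminus\{0\})$, then $\|e^{it\Delta}\psi\|_{L^2(|x|\le\vare t)}\to0$ for small $\vare$. Hence
\begin{equation}\label{no radiation}
e^{-it\Delta}u(t)\rightharpoonup0\quad\text{in }H^1\text{ as }t\to\infty.
\end{equation}
For fixed $N$ the kernel of $P_{\le N}$ is a Schwartz function, so $\|P_{\le N}u(t)\|_{L^r(|x|>\alpha t)}\to0$. With Lemma \ref{no bubble} we get $\|u(t)\|_{L^r(|x|>\alpha t)}\to0$. Therefore
\[
\eta(T):=\sup_{t\ge T}\|U(t)\|_{L^{d/2}(x_1>\alpha t)}\to0\quad\text{as }T\to\infty.
\]

\emph{Step 2: an exterior Strichartz bound.} For $1\le T\le t\le T'$ we have
\begin{equation}\label{inout}
\begin{aligned}
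w(t)={}&\Pi_-e^{i(t-T)\Delta}w(T)+\Pi_+e^{i(t-T')\Delta}w(T')\\
&+i\int_T^t\Pi_-e^{i(t-s)\Delta}G(s)\,ds-i\int_t^{T'}\Pi_+e^{i(t-s)\Delta}G(s)\,ds.
\end{aligned}
\end{equation}
Put $\Lambda(a):=\|1_{\{x_1>at\}}w\|_{L_t^2L_x^r([T,T'])}$, which is finite by \eqref{uniform}. Let $\alpha\le a'<a\le2\alpha$, and split $G(s)$ along $\{x_1=a's\}$.

By the endpoint Strichartz estimate, the free terms contribute $O(1)$ to $\Lambda(a)$. Since $\frac1{r'}=\frac2d+\frac1r$, the part of $G$ in $\{x_1>a's\}$ contributes $O(\eta(T)\Lambda(a'))$. For the remaining part, use Lemma \ref{kernel} and $\max\{s,t\}^{-3}\lesssim s^{-1}\la t-s\ra^{-2}$. By Young's inequality in time, its contribution is
\[
\lesssim\delta^{-8}\big\|s^{-1}\|G(s)\|_{r'}\big\|_{L^2([1,\infty))}\lesssim\delta^{-8}.
\]
Thus, with $C$ independent of $T,T',a,a'$,
\[
\Lambda(a)\le C\eta(T)\Lambda(a')+C(a-a')^{-8}.
\]
Fix $T$ with $C\eta(T)\le2^{-9}$, and iterate along $a_i=\alpha(1+2^{-i})$, $i\ge0$. Since $\Lambda(a_i)\le\Lambda(\alpha)<\infty$, we obtain $\Lambda(2\alpha)\lesssim1$ uniformly in $T'$. Consequently
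\begin{equation}\label{integrable}
1_{\{x_1>2\alpha s\}}G\in L_s^2L_x^{r'}([T,\infty)).
\end{equation}

\emph{Step 3: conclusion.} Now take $a'=2\alpha$ and $a=3\alpha$, and use \eqref{inout} with any $T_1\ge T$ in place of $T$. Let $I\subset[T_1,\infty)$ be an interval of length at most $1$ lying on one side of $t$, and let $\|\psi\|_2=1$. By Strichartz, $\|E(t,s)^*\psi\|_{L_s^2L_x^r(I)}\lesssim1$. Interpolate this with the first bound of Lemma \ref{kernel} for $k=d+3$. We obtain
\[
\|E(t,s)^*\psi\|_{L^\tas_{s,x}(I)}\lesssim\max\{\inf I,t\}^{-2}.
\]
As $p$ is the exponent dual to $\tas$, summing over such intervals shows that the part of $G$ in $\{x_1\le a's\}$ contributes $O(1/t)$ to $\|w(t)\|_{L^2(x_1>at)}$, uniformly in $T'$.

By \eqref{no radiation}, the second free term in \eqref{inout} tends weakly to zero as $T'\to\infty$. Hence
\[
\|w(t)\|_{L^2(x_1>at)}\le\|\Pi_-e^{i(t-T_1)\Delta}w(T_1)\|_{L^2(x_1>at)}+C\|1_{\{x_1>a's\}}G\|_{L_s^2L_x^{r'}([T_1,\infty))}+\frac Ct.
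\]
The first term on the right involves a free wave with velocities $2\xi_1\le a-\delta$. It tends to zero as $t\to\infty$, by the asymptotic formula $e^{it\Delta}f=(2it)^{-\frac d2}e^{i|x|^2/4t}\hat f(x/2t)+o_{L^2}(1)$. The second term tends to zero as $T_1\to\infty$, by \eqref{integrable}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (i)]
By Theorem \ref{luo} (i) we may assume $\mM(u_0)=\mM(Q)$. Suppose that $u$ does not scatter; by time reversal, say forward. After a boost, $\mathcal P(u)=0$. Lemmas \ref{mass} and \ref{average} give \eqref{sublinear}. Proposition \ref{exterior} gives $\tau_t(u(t))\to0$. So, by Lemma \ref{average}, $\frac1T\int_0^T\mK(u)\,dt\to0$.

However, $\mL(u)\ge0$ by \eqref{GN}. Thus $\mH(u)>0$, and \eqref{HK} gives $\mK(u(t))\ge2\mH(u)>0$ for all $t$. This is a contradiction.
\end{proof}

\section{Sharpness of the thresholds}\label{sec:sharp}

\begin{proof}[Proof of Theorem \ref{sharp}]
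(i) Boost the standing wave of Theorem \ref{known} (i) until its energy is $h$.

(ii) We first find a real function $f$ of mass $c$ and finite variance such that $\mH(f)<h$, $\mB(f)<dh$, and $\mK$ stays below a negative constant along its solution.

Suppose $\mu_1=1$ and $c\ge\mM(Q)$. Take $f=(\theta Q)^\ld$ with $\theta^2=c/\mM(Q)$ and $\ld$ small. Then $\mL(f)\le0$, so $\mK\le2\mH(f)<0$ along the flow, and $\mB(f)$ is as small as we like.

In the other cases, fix $\ld>1$ with $\ld^\tbs m_c<h$. By \eqref{quotient}, \eqref{diamagnetic}, density and scaling, there are real $f_0\in C_c^\infty$ of mass $c$ with $\mK(f_0)=0$ and $\mB(f_0)\ge b$ arbitrarily close to $b$. For $f=f_0^\ld$,
\[
\mB(f)=\ld^\tbs\mB(f_0),\qquad\mH(f)=\Big(\frac{\ld^2}2-\frac{\ld^\tbs}{\tbs}\Big)\mB(f_0),\qquad\frac{\ld^2}2-\frac{\ld^\tbs}{\tbs}<\frac1d.
\]
So we can arrange $b<\mB(f)<dh$ and $\mH(f)<m_c$. The inequality $\mB>b$ persists along the flow, because $\mB=b$ would give $\mG=2(\mH-m_c)<0$. By \eqref{HK}, $\mK\le2(\mH(f)-m_c)<0$ along the flow.

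In both cases the identity $\partial_t^2\int|x|^2|u|^2=8\mK(u)$ shows that the solution blows up in finite time. Choose $\xi$ with $\mH(e^{i\xi\cdot x}f)=h$. The boosted solution still blows up, and $\mK(e^{i\xi\cdot x}f)=2h-\frac2d\mB(f)>0$.

(iii) Let $P$ be a ground state of mass $c$, and let $u_n$ be the solution with data $P^{\ld_n}$, where $\ld_n\uparrow1$. These data lie in $\mA_c$ and have energy less than $m_c$. By Lemma \ref{below}, $u_n$ scatters, so $\mB(u_n(t))\to0$ as $t\to\infty$. For large $n$ there is therefore $s_n>0$ with $\mB(u_n(s_n))=b/2$. Since $u_n(0)\to P$ in $H^1$, continuous dependence gives $\|u_n\|_{Z((-\infty,s_n])}\to\infty$.

Apply Lemma \ref{ff compact} to $u_n(s_n+\cdot)$ in the backward direction. The single profile $\phi$ satisfies $\mB(\phi_n^1)\to b/2\ne0$, so its time parameter vanishes. Thus $\mM(\phi)=c$, $\mH(\phi)=m_c$, $\mK(\phi)=b/d>0$, and the solution with data $\phi$ does not scatter backward. The data $\bar\phi$ give the required solution.
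\end{proof}

\begin{thebibliography}{99}
\bibitem{AMMZ} {\sc Ardila, A.~H., Ma, Z., Murphy, J., and Zheng, J.} Threshold dynamics for the 4d mass-energy double critical NLS. arXiv:2605.20715.
\bibitem{AM} {\sc Ardila, A.~H., and Murphy, J.} Threshold solutions for the 3d cubic-quintic NLS. arXiv:2208.08510.
\bibitem{AMZ} {\sc Ardila, A.~H., Murphy, J., and Zheng, J.} Threshold dynamics for the 3d radial NLS with combined nonlinearity. arXiv:2305.13531.
\bibitem{Banica} {\sc Banica, V.} Remarks on the blow-up for the Schr\"odinger equation with critical mass on a plane domain. {\em Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) 3} (2004), 139--170.
\bibitem{CS} {\sc Carles, R., and Sparber, C.} Orbital stability vs. scattering in the cubic-quintic Schr\"odinger equation. {\em Rev. Math. Phys. 33} (2021), 2150004.
\bibitem{Caz} {\sc Cazenave, T.} {\em Semilinear Schr\"odinger equations}. Courant Lecture Notes 10, Amer. Math. Soc., 2003.
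\bibitem{CW} {\sc Chen, M., and Wang, H.} Dynamics of subcritical threshold solutions for the three-dimensional energy-critical NLS. arXiv:2611.09185.
\bibitem{CMZ} {\sc Cheng, X., Miao, C., and Zhao, L.} Global well-posedness and scattering for nonlinear Schr\"odinger equations with combined nonlinearities in the radial case. {\em J. Differential Equations 261} (2016), 2881--2934.
\bibitem{CKSTT} {\sc Colliander, J., Keel, M., Staffilani, G., Takaoka, H., and Tao, T.} Global well-posedness and scattering for the energy-critical nonlinear Schr\"odinger equation in $\R^3$. {\em Ann. of Math. 167} (2008), 767--865.
\bibitem{CoSa} {\sc Constantin, P., and Saut, J.-C.} Local smoothing properties of dispersive equations. {\em J. Amer. Math. Soc. 1} (1988), 413--439.
\bibitem{Dod1} {\sc Dodson, B.} Global well-posedness and scattering for the defocusing, $L^2$-critical nonlinear Schr\"odinger equation when $d\ge3$. {\em J. Amer. Math. Soc. 25} (2012), 429--463.
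\bibitem{Dod2} {\sc Dodson, B.} Global well-posedness and scattering for the mass critical nonlinear Schr\"odinger equation with mass below the mass of the ground state. {\em Adv. Math. 285} (2015), 1589--1618.
\bibitem{Dod3} {\sc Dodson, B.} Global well-posedness and scattering for the focusing, cubic Schr\"odinger equation in dimension $d=4$. {\em Ann. Sci. \'Ec. Norm. Sup\'er. 52} (2019), 139--180.
\bibitem{DHR} {\sc Duyckaerts, T., Holmer, J., and Roudenko, S.} Scattering for the non-radial 3D cubic nonlinear Schr\"odinger equation. {\em Math. Res. Lett. 15} (2008), 1233--1250.
\bibitem{DM} {\sc Duyckaerts, T., and Merle, F.} Dynamic of threshold solutions for energy-critical NLS. {\em Geom. Funct. Anal. 18} (2009), 1787--1840.
\bibitem{DR} {\sc Duyckaerts, T., and Roudenko, S.} Threshold solutions for the focusing 3D cubic Schr\"odinger equation. {\em Rev. Mat. Iberoam. 26} (2010), 1--56.
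\bibitem{HKW} {\sc Hamano, M., Kikuchi, H., and Watanabe, M.} Threshold solutions for the 3D focusing cubic-quintic nonlinear Schr\"odinger equation at low frequencies. arXiv:2210.08201.
\bibitem{KT} {\sc Keel, M., and Tao, T.} Endpoint Strichartz estimates. {\em Amer. J. Math. 120} (1998), 955--980.
\bibitem{KM} {\sc Kenig, C.~E., and Merle, F.} Global well-posedness, scattering and blow-up for the energy-critical, focusing, non-linear Schr\"odinger equation in the radial case. {\em Invent. Math. 166} (2006), 645--675.
\bibitem{KV} {\sc Killip, R., and Visan, M.} The focusing energy-critical nonlinear Schr\"odinger equation in dimensions five and higher. {\em Amer. J. Math. 132} (2010), 361--424.
\bibitem{KVnotes} {\sc Killip, R., and Visan, M.} Nonlinear Schr\"odinger equations at critical regularity. In {\em Evolution equations}, Clay Math. Proc. 17, Amer. Math. Soc., 2013, 325--437.
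\bibitem{Luo} {\sc Luo, Y.} On sharp scattering threshold for the mass-energy double critical NLS via double track profile decomposition. arXiv:2108.00915. Numbering refers to the version of August 2021.
\bibitem{MMMZ} {\sc Ma, Z., Miao, C., Murphy, J., and Zheng, J.} Dynamics of subcritical threshold solutions for the 4d energy-critical NLS. arXiv:2508.02608.
\bibitem{Murphy} {\sc Murphy, J.} Threshold scattering for the 2d radial cubic-quintic NLS. {\em Comm. Partial Differential Equations 46} (2021), 2213--2234.
\bibitem{RV} {\sc Ryckman, E., and Visan, M.} Global well-posedness and scattering for the defocusing energy-critical nonlinear Schr\"odinger equation in $\R^{1+4}$. {\em Amer. J. Math. 129} (2007), 1--60.
\bibitem{Soave} {\sc Soave, N.} Normalized ground states for the NLS equation with combined nonlinearities: the Sobolev critical case. {\em J. Funct. Anal. 279} (2020), 108610.
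\bibitem{SZ5} {\sc Su, Q., and Zhao, Z.} Dynamics of subcritical threshold solutions for energy-critical NLS. arXiv:1811.07239.
\bibitem{SZ3} {\sc Su, Q., and Zhao, Z.} Scattering below the ground state for the three-dimensional focusing energy-critical NLS. arXiv:2609.30228.
\bibitem{Tao} {\sc Tao, T.} A (concentration-)compact attractor for high-dimensional non-linear Schr\"odinger equations. {\em Dyn. Partial Differ. Equ. 4} (2007), 1--53.
\bibitem{TVZ} {\sc Tao, T., Visan, M., and Zhang, X.} The nonlinear Schr\"odinger equation with combined power-type nonlinearities. {\em Comm. Partial Differential Equations 32} (2007), 1281--1343.
\bibitem{Visan} {\sc Visan, M.} The defocusing energy-critical nonlinear Schr\"odinger equation in higher dimensions. {\em Duke Math. J. 138} (2007), 281--374.
\bibitem{YZL} {\sc Yang, B., Zhang, L., and Liu, B.} Nonradial threshold scattering for the planar cubic--quintic NLS. arXiv:2611.23741.
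\end{thebibliography}
\end{document}
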